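\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Ricci solitons of codimension less than the rank]{Homogeneous Ricci solitons of codimension less than the rank in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homogeneous Ricci soliton submanifolds of an irreducible symmetric space of non-compact type whose codimension is less than the rank. They all arise from nilradicals of parabolic subgroups, and the bound on the codimension is sharp in every rank. The proof rests on an estimate valid in any codimension: the soliton constant of a non-flat Ricci soliton subgroup of the solvable Iwasawa group is at least the ambient Einstein constant, and equality characterizes the same examples. We also obtain the classification of all homogeneous Ricci soliton hypersurfaces.
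\end{abstract}

\subjclass[2020]{53C25, 22E25, 53C30, 53C35, 53C40}
\keywords{Ricci soliton, solvsoliton, nilsoliton, homogeneous submanifold, symmetric space, Iwasawa group, parabolic subgroup}
\maketitle

\section{Introduction}

A Riemannian metric $g$ is a Ricci soliton if its Ricci tensor equals $cg+\mathcal{L}_Vg$ for some $c\in\R$ and some vector field $V$. If $g$ is homogeneous and not flat, then $c$ is unique, and we call it the soliton constant. B\"ohm and Lafuente~\cite{BL} proved that homogeneous Ricci solitons with $c<0$ are solvmanifolds, and Jablonski~\cite{J:embed} showed that these embed isometrically, as subgroups, into the solvable Iwasawa groups $AN$ of symmetric spaces of non-compact type $M\cong G/K\cong AN$. Thus, listing the Ricci soliton subgroups of all the groups $AN$ is at least as hard as listing all expanding homogeneous Ricci solitons. It is natural to ask up to which codimension a classification is possible.

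Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite[Theorem~A]{DST} settled codimension one for irreducible $M$. A codimension one subgroup of $AN$ is a Ricci soliton precisely when it contains $N$, or it is the Lohnherr hypersurface of $\C\mathsf{H}^2$, or $M=\R\mathsf{H}^n$. Later, Sanmart\'in-L\'opez~\cite{S} classified the Ricci soliton subgroups of codimension one in $N$, and Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS} those of any codimension in $\C\mathsf{H}^n$. Einstein hypersurfaces, homogeneous or not, were classified by Nikolayevsky and Park~\cite{NP}.

In higher codimension the main examples come from parabolic subgroups. A proper subset $\Phi$ of the set $\Pi$ of simple roots determines a parabolic subalgebra, with nilradical $\g{n}_\Phi\subset\g{n}$ and split component $\g{a}_\Phi\subset\g{a}$. For any subspace $\g{b}$ of $\g{a}_\Phi$, let $S_{\Phi,\g{b}}$ be the connected subgroup of $AN$ with Lie algebra
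\[
\g{s}_{\Phi,\g{b}}=\g{b}\oplus\g{n}_\Phi .
\]
Tamaru~\cite{T} proved that $S_{\Phi,\g{a}_\Phi}$ is Einstein; see~\cite{KP} for an extension to other ambient spaces. It then follows from work of Lauret~\cite{L} that every $S_{\Phi,\g{b}}$ is a Ricci soliton.

Our first result says that there is nothing else below the rank, even if we do not restrict to subgroups of $AN$. By a homogeneous submanifold we mean an orbit of a connected closed group of isometries of $M$, with the induced metric.

\begin{theo}\label{th:rank}
Let $M$ be an irreducible symmetric space of non-compact type, and let $P$ be a homogeneous submanifold of $M$ whose codimension is less than $\rank M$. Then $P$ is a Ricci soliton if and only if it is congruent to $S_{\Phi,\g{b}}$ for some $\Phi\subsetneq\Pi$ and some $\g{b}\subset\g{a}_\Phi$. If, in addition, $P$ is a subgroup of $AN$, then it is equal to one of these groups.
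\end{theo}

The codimension of $S_{\Phi,\g{b}}$ is $\rank M-\dim\g{b}+\dim\g{n}-\dim\g{n}_\Phi$. In codimension one this forces $\Phi=\emptyset$, so Theorem~\ref{th:rank} contains the higher rank part of~\cite[Theorem~A]{DST}. The bound is optimal: for every $r\geq1$ there are spaces of rank $r$ with other Ricci soliton subgroups of codimension $r$ (see~\S\ref{subsec:sharp}). It is the same bound that Berndt and Olmos~\cite{BO} found for the codimension of totally geodesic submanifolds.

Theorem~\ref{th:rank} will be derived from a characterization of the groups $S_{\Phi,\g{b}}$ that holds in every codimension. Here a nilmanifold is a simply connected nilpotent Lie group with a left-invariant metric.

\begin{theo}\label{th:constant}
Let $M$ be an irreducible symmetric space of non-compact type with Einstein constant $k$. Let $P$ be a non-flat homogeneous submanifold of $M$ that is a Ricci soliton with constant $c$. Assume that $P$ is a subgroup of $AN$, or that $P$ is not isometric to a nilmanifold. Then
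\[
c\geq k,
\]
and equality holds if and only if $P$ is congruent to some $S_{\Phi,\g{b}}$.
\end{theo}

Einstein nilmanifolds are flat, so Theorem~\ref{th:constant} applies to all non-flat homogeneous Einstein submanifolds. It thus gives a converse to Tamaru's theorem: a homogeneous Einstein submanifold with the same Einstein constant as $M$ is congruent to one of Tamaru's examples, or to a subgroup of one containing its nilradical.

The hypersurfaces considered in~\cite{DST} are the orbits of cohomogeneity one actions without singular orbits. We can now remove this restriction.

\begin{coro}\label{cor:hyp}
A homogeneous hypersurface of an irreducible symmetric space of non-compact type $M$ is a Ricci soliton if and only if it is congruent to:
\begin{enumerate}[\rm(i)]
\item a codimension one subgroup of $AN$ containing $N$,
\item the Lohnherr hypersurface of $M=\C\mathsf{H}^2$, or
\item a totally umbilical hypersurface, or a tube around a geodesic, in $M=\R\mathsf{H}^n$.
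\end{enumerate}
\end{coro}

Two questions remain open. We do not classify the solitons whose codimension equals the rank, when this is at least two. We also do not know whether Theorem~\ref{th:constant} holds for nilmanifolds that are not congruent to subgroups of $AN$.

The method of~\cite{DST} is to compute the Ricci operator of each subgroup by the Gauss equation. This needs a list of subalgebras, which is not available in higher codimension. Instead, we prove an inequality for the structure constants of an arbitrary subalgebra of $\g{a}\oplus\g{n}$ (Proposition~\ref{prop:key}), whose equality case detects the nilradicals $\g{n}_\Phi$. Applied to the Ricci eigenvalues, it gives Theorem~\ref{th:constant} for nilpotent subgroups. As in~\cite{CS}, we pass from nilpotent to solvable subgroups by means of Lauret's structure theorem. A dimension count then shows that $c=k$ whenever the codimension is less than the rank. Finally, general homogeneous submanifolds are reduced to subgroups of $AN$ using~\cite{BL} and the theory of modifications of Gordon and Wilson~\cite{GW}.

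Section~\ref{sec:prelim} collects notation and the results that we quote. Section~\ref{sec:subgroups} treats subgroups of $AN$. Section~\ref{sec:homogeneous} treats homogeneous submanifolds and completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces and parabolic subalgebras}\hfill

We refer to~\cite{K,BJ} for the standard facts in this subsection. Let $M=G/K$ be an irreducible symmetric space of non-compact type and rank $r$, where $G$ is the identity component of the isometry group and $K$ is the isotropy group at $o\in M$. The Lie algebra $\g{g}$ is simple. Let $B$ be its Killing form and $\g{g}=\g{k}\oplus\g{p}$ the Cartan decomposition, with involution $\theta$. We put $X^*=-\theta X$ and $\langle X,Y\rangle=B(X,Y^*)$. This is an inner product, with norm $|\cdot|$, for which $*$ is an isometry, and
\begin{equation}\label{eq:star}
\ad(X)^t=\ad(X^*),\qquad [X,Y]^*=[Y^*,X^*],\qquad \|\ad(X)\|=|X|,
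\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm.

We scale the metric of $M$ so that it equals $2B$ on $\g{p}\cong T_oM$. Then $k=-1/4$, and the inner product at $o$ of the Killing fields of $X,Y\in\g{g}$ is
\[
g(X,Y)=2B(X_\g{p},Y_\g{p})=\langle X,Y\rangle+B(X,Y).
\]
Let $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$ be an Iwasawa decomposition, with restricted root spaces $\g{g}_\lambda$ and simple roots $\Pi$. We identify $M$ with $AN$, and a subgroup $S$ of $AN$ with $S\cdot o$. All such subgroups are assumed to be connected. The metric of $AN$ is given by $g$, for which $\g{a}\perp\g{n}$. We have $g=2B$ on $\g{a}$ and $g=\langle\cdot,\cdot\rangle$ on $\g{n}$.

Let $Y=H+X$ with $H\in\g{a}$, $X\in\g{n}$. By Lie's theorem, $\ad(Y)$ and $\ad(H)$ have the same eigenvalues on $\g{g}$, on any $\ad(H)$-invariant ideal of $\g{n}$, and on the quotient of $\g{n}$ by such an ideal. In particular,
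\begin{equation}\label{eq:trace}
\tr\bigl(\ad(Y)\vert_\g{n}\bigr)^2=\tfrac12B(H,H)=\tfrac14 g(H,H).
\end{equation}

For $\Phi\subset\Pi$, let $\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha$, let $\g{l}_\Phi$ be the centralizer of $\g{a}_\Phi$ in $\g{g}$, and let $\g{n}_\Phi$ be the sum of the positive root spaces not contained in $\g{l}_\Phi$. Then $\g{g}=\g{n}_\Phi^*\oplus\g{l}_\Phi\oplus\g{n}_\Phi$. The parabolic subalgebra $\g{q}_\Phi=\g{l}_\Phi\oplus\g{n}_\Phi$ is both the normalizer and the $B$-orthogonal space of $\g{n}_\Phi$. Every subalgebra containing $\g{q}_\emptyset$ is some $\g{q}_\Phi$. Moreover, $\g{n}_\Phi$ is the ideal of $\g{n}$ generated by the $\g{g}_\alpha$ with $\alpha\in\Pi\setminus\Phi$.

\begin{lemma}\label{lem:faithful}
If $\Phi\neq\Pi$, any element of $\g{q}_\Phi$ that commutes with $\g{n}_\Phi$ lies in $\g{n}_\Phi$.
\end{lemma}
\begin{proof}
The centralizer of $\g{n}_\Phi$ is $\ad(\g{a}_\Phi)$-invariant, so it suffices to show that its intersection $\g{i}$ with $\g{l}_\Phi$ is zero. This is an ideal of $\g{l}_\Phi$, and $\g{i}^*=\g{i}$ by~\eqref{eq:star}. Hence $\g{i}$ also commutes with $\g{n}_\Phi^*$, and it is a proper ideal of the simple Lie algebra $\g{g}$.
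\end{proof}

\subsection{Homogeneous Ricci solitons}\hfill

We will use the following results.

\begin{enumerate}[\rm(R1)]
\item A homogeneous Ricci soliton with $c=0$ is flat, and one with $c>0$ is covered by the product of a compact Einstein manifold of positive scalar curvature and a Euclidean space; see~\cite{Na,PW} and the discussion in~\cite{J:solitons}. A non-flat one with $c<0$ is isometric to a simply connected completely solvable Lie group with a left-invariant metric~\cite{BL,J:solitons}.

\item A non-flat left-invariant Ricci soliton on a simply connected completely solvable group with Lie algebra $\g{s}$ has $c<0$ and is algebraic, that is, $\Ric-c\id$ is a derivation of $\g{s}$. Conversely, this condition implies the soliton equation~\cite{L,J:solitons}.

\item Let $\g{s}$ be a completely solvable metric Lie algebra, $\g{u}$ its nilradical, $\g{b}=\g{u}^\perp$, and $c<0$. By~\cite[Theorem~4.8]{L}, $\Ric-c\id$ is a derivation of $\g{s}$ if and only if $\Ric_\g{u}-c\id$ is a derivation of $\g{u}$, $\g{b}$ is abelian, and for all $Y\in\g{b}$ the operator $\ad_\g{s}(Y)$ is symmetric and
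\begin{equation}\label{eq:lauret}
-c\,g(Y,Y)=\tr\ad_\g{s}(Y)^2.
\end{equation}
(In~\cite{L} the operators are normal; here their eigenvalues are real.)

\item Let $S_1$ be a simply connected completely solvable group with a left-invariant metric, and $F$ a solvable group of isometries acting simply transitively on it. Then, up to conjugation, $\g{f}=\{X+\psi(X):X\in\g{s}_1\}\subset\g{t}_1\ltimes\g{s}_1$, where $\psi$ is linear and $\g{t}_1=\psi(\g{s}_1)$ is an abelian algebra of skew-symmetric derivations of $\g{s}_1$ that normalizes $\g{f}$. See~\cite{GW} and~\cite[Lemma~4.3]{J:max}, or the account in~\cite[\S2.1]{GJ}.
\end{enumerate}

Let $\Phi\neq\Pi$. By Lemma~\ref{lem:faithful}, the nilradical of $\g{s}_{\Phi,\g{b}}$ is $\g{n}_\Phi$. Since $\g{a}_\Phi$ acts trivially on $\g{n}/\g{n}_\Phi$, formula~\eqref{eq:trace} shows that~\eqref{eq:lauret} holds on $\g{a}_\Phi$ with $c=-1/4$. As $S_{\Phi,\g{a}_\Phi}$ is Einstein~\cite{T}, two applications of (R3) show that \emph{every $S_{\Phi,\g{b}}$ is a Ricci soliton with $c=-1/4$}. This proves the ``if'' parts of Theorems~\ref{th:rank} and~\ref{th:constant}.

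\section{Solvsoliton subgroups of solvable Iwasawa groups}\label{sec:subgroups}

In this section we prove Theorems~\ref{th:rank} and~\ref{th:constant} for subgroups of $AN$.

\subsection{An inequality for structure constants}\hfill

The computation below is in the spirit of Kostant's formula relating the Lie algebra Laplacian to the Casimir operator~\cite{Ko}. Its first step, which enlarges $\g{g}$ so that $\g{a}\oplus\g{n}$ becomes isotropic, is a familiar device from the theory of Manin triples.

\begin{proposition}\label{prop:key}
Let $\g{s}$ be a subalgebra of $\g{a}\oplus\g{n}$, let $Y_1,\dots,Y_m$ be a $g$-orthonormal basis of $\g{s}$, and put $\mu_{ij}^l=g([Y_i,Y_j],Y_l)$. Then, for all $t_1,\dots,t_m\in\R$,
\begin{equation}\label{eq:key}
\sum_{i,j,l}(\mu_{ij}^l)^2(t_i+t_j-t_l)^2\leq\sum_j t_j^2.
\end{equation}
If equality holds and the $Y_j$ with $t_j\neq0$ generate $\g{s}$, then $\g{s}=\g{n}_\Phi$ for some $\Phi\subset\Pi$.
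\end{proposition}

\begin{proof}
Let $\hat{\g{g}}=\g{g}\oplus\g{a}'$ be the orthogonal direct sum of $\g{g}$ and a central isometric copy $\g{a}'$ of $(\g{a},\langle\cdot,\cdot\rangle)$. We extend $*$ as $-\id$ on $\g{a}'$, so that the first two relations in~\eqref{eq:star} remain true. For $Y=H+X\in\g{a}\oplus\g{n}$ put $\hat Y=Y+H'$, where $H'$ is the copy of $H$. The map $Y\mapsto\hat Y$ is a homomorphism, and
\[
\langle\hat Y,\hat Z\rangle=g(Y,Z),\qquad\langle\hat Y,\hat Z^*\rangle=0,\qquad\text{for all }Y,Z\in\g{a}\oplus\g{n}.
\]
Thus, if $X_j=\hat Y_j$, the vectors $X_1,\dots,X_m,X_1^*,\dots,X_m^*$ are orthonormal. Let $\g{w}=\g{w}^*$ be the orthogonal complement of their span in $\hat{\g{g}}$. We define the non-negative numbers
\[
b_j=B(Y_j,Y_j),\qquad p_{ij}=\bigl|[X_i^*,X_j]_\g{w}\bigr|^2,\qquad s_j=\sum_W\bigl|[X_j,W]_\g{w}\bigr|^2,
\]
where $W$ runs over an orthonormal basis of $\g{w}$. Note that $b_j=0$ if and only if $Y_j\in\g{n}$, and that $p_{ij}=p_{ji}$, because $[X_i^*,X_j]^*=[X_j^*,X_i]$.

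By~\eqref{eq:star}, the components of $[X_i^*,X_j]$ along $X_l$ and $X_l^*$ are $\mu_{il}^j$ and $\mu_{jl}^i$. Hence
\begin{equation}\label{eq:mixed}
|[X_i^*,X_j]|^2=p_{ij}+\sum_l(\mu_{il}^j)^2+\sum_l(\mu_{jl}^i)^2.
\end{equation}
Also, for $W\in\g{w}$,
\begin{equation}\label{eq:w}
\langle[X_j,W],X_i\rangle=\langle W,[X_j^*,X_i]\rangle,\qquad\langle[X_j,W],X_i^*\rangle=\langle W,[X_j^*,X_i^*]\rangle=0.
\end{equation}
Now, $\|\ad(X_j)\|^2=|Y_j|^2=1-b_j$. Computing this norm in the basis formed by the $X_i$, the $X_i^*$ and the $W$, and using~\eqref{eq:mixed} and~\eqref{eq:w}, we get
\begin{equation}\label{eq:casimir}
1=b_j+s_j+2\sum_ip_{ij}+2\sum_{i,l}(\mu_{ji}^l)^2+\sum_{i,l}(\mu_{il}^j)^2.
\end{equation}
We multiply by $t_j^2$, sum over $j$ and symmetrize:
\begin{equation}\label{eq:first}
\sum_jt_j^2=\sum_jt_j^2(b_j+s_j)+\sum_{i,j}(t_i^2+t_j^2)p_{ij}+\sum_{i,j,l}(\mu_{ij}^l)^2(t_i^2+t_j^2+t_l^2).
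\end{equation}

On the other hand, \eqref{eq:star} and the Jacobi identity give
\[
\langle[X,X^*],[Y,Y^*]\rangle=\langle[[X,X^*],Y],Y\rangle=|[X^*,Y]|^2-|[X,Y]|^2
\]
for all $X,Y\in\hat{\g{g}}$. So, by~\eqref{eq:mixed}, the vector $Z=\sum_jt_j[X_j,X_j^*]$ satisfies
\begin{equation}\label{eq:second}
|Z|^2=\sum_{i,j}t_it_jp_{ij}+\sum_{i,j,l}(\mu_{ij}^l)^2(t_it_l+t_jt_l-t_it_j).
\end{equation}
Subtracting twice~\eqref{eq:second} from~\eqref{eq:first}, we arrive at
\[
\sum_jt_j^2-\sum_{i,j,l}(\mu_{ij}^l)^2(t_i+t_j-t_l)^2=2|Z|^2+\sum_{i,j}(t_i-t_j)^2p_{ij}+\sum_jt_j^2(b_j+s_j).
\]
This proves~\eqref{eq:key}.

Suppose that equality holds and that the $Y_j$ with $t_j\neq0$ generate $\g{s}$. These generators have $b_j=s_j=0$. The first condition gives $\g{s}\subset\g{n}$, so $X_i=Y_i$ for all $i$. The second one, together with~\eqref{eq:w}, gives $[\g{w},Y_j]\subset\g{s}$ for each generator, and hence $[\g{w},\g{s}]\subset\g{s}$. The $B$-orthogonal space of $\g{s}$ in $\g{g}$ is $\g{s}\oplus(\g{w}\cap\g{g})$, so it normalizes $\g{s}$. It contains $\g{q}_\emptyset$, as $\g{s}\subset\g{n}$. Therefore the normalizer of $\g{s}$ is some $\g{q}_\Phi$, and taking $B$-orthogonal spaces yields $\g{n}_\Phi\subset\g{s}$.

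Finally, let $X\in\g{s}\cap\g{l}_\Phi$. Then $X^*\in\g{l}_\Phi$ normalizes $\g{s}$, so $[X,X^*]\in\g{n}\cap\g{p}=0$. Thus $\ad(X)$ is normal and nilpotent, and $X=0$. We conclude that $\g{s}=\g{n}_\Phi$.
\end{proof}

\begin{proposition}\label{prop:nil}
Let $\g{u}$ be a non-abelian nilpotent subalgebra of $\g{a}\oplus\g{n}$ such that $D=\Ric_\g{u}-c\id$ is a derivation. Then $c\geq-1/4$, and if $c=-1/4$ then $\g{u}=\g{n}_\Phi$ for some $\Phi\neq\Pi$.
\end{proposition}

\begin{proof}
Write $\g{u}=\g{u}_1\oplus\g{z}$ orthogonally, where $\g{z}$ consists of the central elements orthogonal to $[\g{u},\g{u}]$. Then $\g{z}$ is a flat factor, and $\g{u}_1$ satisfies the hypotheses with the same $c$. The symmetric derivation $D$ preserves $[\g{u}_1,\g{u}_1]$ and its orthogonal complement $\g{v}$ in $\g{u}_1$. Take an orthonormal basis $Y_j$ of $\g{u}_1$, adapted to this splitting, with $\Ric_\g{u}Y_j=t_jY_j$. The formula for the Ricci curvature of a nilmanifold reads
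\begin{equation}\label{eq:ricnil}
t_j=-\frac12\sum_{i,l}(\mu_{ji}^l)^2+\frac14\sum_{i,l}(\mu_{il}^j)^2.
\end{equation}
As $D$ is a derivation, $t_i+t_j-t_l=c$ whenever $\mu_{ij}^l\neq0$. Put $\nu=\sum(\mu_{ij}^l)^2>0$. The left-hand side of~\eqref{eq:key} is $c^2\nu$, and by~\eqref{eq:ricnil} its right-hand side is
\[
\sum_jt_j^2=\frac14\sum_{i,j,l}(\mu_{ij}^l)^2(t_l-t_i-t_j)=-\frac{c}{4}\,\nu.
\]
Hence $c^2\leq-c/4$, and so $c\geq-1/4$.

If $c=-1/4$, equality holds in~\eqref{eq:key}. The $Y_j$ lying in $\g{v}$ generate $\g{u}_1$, and they have $t_j<0$ by~\eqref{eq:ricnil}, since they are not central. Thus $\g{u}_1=\g{n}_\Phi$ by Proposition~\ref{prop:key}, with $\Phi\neq\Pi$. Lemma~\ref{lem:faithful} now gives $\g{z}=0$.
\end{proof}

\subsection{Proof of the classification result}\hfill

Let $\g{s}$ be a subalgebra of $\g{a}\oplus\g{n}$, and let $\g{m}=\g{s}\cap\g{n}\supset[\g{s},\g{s}]$. By Lie's theorem, $\g{s}$ acts on $\g{n}/\g{m}$ by triangular matrices, whose diagonal entries are real linear forms on $\g{s}$ vanishing on $\g{m}$. We will consider the following condition:
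\begin{equation}\label{eq:cond}\tag{$*$}
\text{some }Y\in\g{s}\setminus\g{m}\text{ acts nilpotently on }\g{n}/\g{m}.
\end{equation}
This property of $Y$ is not affected by adding elements of $\g{m}$. If $\g{s}$ has codimension less than $r$, then $\dim\g{s}/\g{m}>\dim\g{n}/\g{m}$, so the diagonal entries have a common non-trivial zero on $\g{s}/\g{m}$. Thus, \emph{condition~\eqref{eq:cond} holds whenever the codimension is less than the rank}.

\begin{lemma}\label{lem:ideal}
Let $Y=H+X$ be as in~\eqref{eq:cond}, and put $\Psi=\{\alpha\in\Pi:\alpha(H)=0\}\neq\Pi$. Then $\g{n}_\Psi$ is the subalgebra generated by the generalized eigenspaces of $\ad_\g{s}(Y)$ with non-zero eigenvalue. In particular, $\g{n}_\Psi\subset[\g{s},\g{s}]$.
\end{lemma}

\begin{proof}
Let $\g{n}=\g{n}^0\oplus\g{n}^1$ be the Fitting decomposition for $\ad(Y)$, which is nilpotent on $\g{n}^0$ and invertible on $\g{n}^1$. By~\eqref{eq:cond} we have $\g{n}^1\subset\g{m}$. Hence $\g{n}^1$ is the sum of the generalized eigenspaces in the statement. Since $[\g{n}^0,\g{n}^1]\subset\g{n}^1$, the subalgebra $\g{i}$ generated by $\g{n}^1$ is an ideal of $\g{n}$. It is invariant under $Y$, and thus under $H=Y-X$.

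Now $Y$ acts nilpotently on $\g{n}/\g{i}$, so $H$ acts trivially on it. Hence $\g{g}_\alpha\subset\g{i}$ for all $\alpha\in\Pi\setminus\Psi$, and $\g{n}_\Psi\subset\g{i}$. Conversely, $H$ acts trivially on $\g{n}/\g{n}_\Psi$, so $Y$ acts nilpotently on it, and $\g{n}^1\subset\g{n}_\Psi$.
\end{proof}

\begin{theorem}\label{th:subgroups}
Let $S$ be a subgroup of $AN$ that is a Ricci soliton.
\begin{enumerate}[\rm(i)]
\item If $S$ is not flat, then $c\geq-1/4$, and equality implies that $S=S_{\Phi,\g{b}}$ for some $\Phi\subsetneq\Pi$ and $\g{b}\subset\g{a}_\Phi$.
\item If $\g{s}$ satisfies~\eqref{eq:cond}, then $S$ is not flat and $c=-1/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $S$ is simply connected and completely solvable, so (R2) and (R3) apply if it is not flat. Let $\g{u}\supset\g{m}$ be the nilradical of $\g{s}$, and $\g{b}$ its orthogonal complement in $\g{s}$. For $Y=H+X\in\g{b}$ we have $\tr\ad_\g{s}(Y)^2=\tr(\ad(Y)\vert_\g{m})^2$, so~\eqref{eq:trace} and~\eqref{eq:lauret} give
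\begin{equation}\label{eq:gap}
\bigl(c+\tfrac14\bigr)g(Y,Y)=\tfrac14g(X,X)+\tr\bigl(\ad(Y)\vert_{\g{n}/\g{m}}\bigr)^2.
\end{equation}
Both terms on the right-hand side are non-negative.

(i) If $\g{b}=0$, this is Proposition~\ref{prop:nil}. If $\g{b}\neq0$, then~\eqref{eq:gap} gives $c\geq-1/4$. Assume equality. Then $\g{b}\subset\g{a}$, and $\g{b}$ acts trivially on $\g{n}/\g{m}$. If $\g{u}$ is not abelian, then $\g{u}=\g{n}_\Phi$ with $\Phi\neq\Pi$, by (R3) and Proposition~\ref{prop:nil}. If $\g{u}$ is abelian, Lemma~\ref{lem:ideal} provides $\Phi\neq\Pi$ with $\g{n}_\Phi\subset\g{u}$, and then $\g{u}=\g{n}_\Phi$ by Lemma~\ref{lem:faithful}. In both cases $\g{m}=\g{n}_\Phi$ and $\g{b}$ acts trivially on $\g{n}/\g{n}_\Phi$, that is, $\g{b}\subset\g{a}_\Phi$.

(ii) Take $Y=H+X$ as in~\eqref{eq:cond} and orthogonal to $\g{m}$. By Lemma~\ref{lem:ideal}, $\g{n}_\Psi\subset[\g{s},\g{s}]$ with $\Psi\neq\Pi$. Flat completely solvable groups are abelian, so $S$ is not flat. Any element of $\g{u}$ acts nilpotently on $\g{n}_\Psi$, so its $\g{a}$-component commutes with $\g{n}_\Psi$, and vanishes by Lemma~\ref{lem:faithful}. Thus $\g{u}=\g{m}$ and $Y\in\g{b}$.

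By (R3), $\ad(Y)$ is symmetric on $\g{n}_\Psi$, and so is $\ad(H)$. Hence $\ad(X)$ is symmetric and nilpotent on $\g{n}_\Psi$, so it vanishes there, and $X\in\g{n}_\Psi$ by Lemma~\ref{lem:faithful}. Since $X\perp\g{m}$, we get $X=0$. Now~\eqref{eq:gap} yields $c=-1/4$.
\end{proof}

\subsection{Sharpness of the bound}\label{subsec:sharp}\hfill

Let $M=\mathsf{SO}^0(r,q)/\mathsf{SO}(r)\mathsf{SO}(q)$ with $q\geq r+2$, which has rank $r$. The totally geodesic orbit of $\mathsf{SO}^0(r,q-1)$ has codimension $r$, and it is congruent to a subgroup of $AN$. Comparing Killing forms, we see that it is Einstein with constant $\frac{r+q-3}{r+q-2}k$. As this is neither $0$ nor $k$, it is not isometric to any $S_{\Phi,\g{b}}$.

Less expected examples also appear in codimension $r$. Let $M=\mathsf{SL}(n,\R)/\mathsf{SO}(n)$ with $n=r+1\geq3$, and rescale so that $g(X,Y)=\tr(XY^t)+\tr(XY)$ and $k=-n/2$. Let $\g{m}$ be spanned by the elementary matrices $E_{1n}$ and $E_{ij}$, $2\leq i<j\leq n$. It is the orthogonal direct sum of the central line $\R E_{1n}$ and the nilpotent Iwasawa algebra of $\g{sl}(n-1,\R)$, so it is a nilsoliton with $c=-(n-1)/2$. For $H=\operatorname{diag}(a_1,\dots,a_n)\in\g{a}$ we have
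\[
\tr\bigl(\ad(H)\vert_\g{m}\bigr)^2=\tfrac{n-1}{2}\,g(H,H)+(a_1-a_n)^2-na_1^2.
\]
Let $\g{b}$ be one of the two hyperplanes $a_1-a_n=\pm\sqrt n\,a_1$ of $\g{a}$. By (R3), $\g{b}\oplus\g{m}$ defines a non-flat Ricci soliton of codimension $r$ with $c\neq k$.

\section{Homogeneous Ricci soliton submanifolds}\label{sec:homogeneous}

By (R1), a homogeneous Ricci soliton either has non-negative Ricci curvature, or is non-flat with $c<0$. We study these two cases in turn. Recall that each $Y\in\g{g}$ is uniquely a sum of commuting elliptic, hyperbolic and nilpotent parts in $\g{g}$. We denote the elliptic part by $Y_e$. The operator $\ad(Y_e)$ is a polynomial in $\ad(Y)$ without constant term.

\subsection{Non-negative Ricci curvature}\hfill

\begin{proposition}\label{prop:nonneg}
Let $P$ be a homogeneous submanifold of $M$ with non-negative Ricci curvature. Then its codimension is at least $r$. If $P$ is a hypersurface, then it is a geodesic sphere, a horosphere, or a connected component of a level set of the distance to a geodesic in $\R\mathsf{H}^n$.
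\end{proposition}

\begin{proof}
Let $P$ be an orbit of the connected closed subgroup $F$. By the Bishop inequality $P$ has polynomial volume growth, and hence so does $F$. By the theorem of Guivarc'h and Jenkins~\cite{Gu,Je}, the eigenvalues of $\ad_\g{f}(Y)$ are imaginary for all $Y\in\g{f}$. In particular, $F$ is amenable. By Moore's description of the maximal amenable subgroups~\cite{Mo}, after a conjugation we have $\g{f}\subset\g{k}_\Phi\oplus\g{a}_\Phi\oplus\g{n}_\Phi$ for some $\Phi\subset\Pi$, where $\g{k}_\Phi=\g{k}\cap\g{l}_\Phi$.

Let $\g{a}_1$ be the projection of $\g{f}$ to $\g{a}_\Phi$, and let $\Psi$ be the set of simple roots that do not vanish on $\g{a}_1$. Then $|\Psi|\geq\dim\g{a}_1$. Choose $Y=W+H+X\in\g{f}$, with $W\in\g{k}_\Phi$, $H\in\g{a}_1$, $X\in\g{n}_\Phi$, such that $\alpha(H)\neq0$ for all $\alpha\in\Psi$. As $W+H$ is semisimple, a further conjugation by $N_\Phi$ makes $X$ commute with $W+H$. Then $H$ is the hyperbolic part of $Y$. The eigenvalues of $\ad_\g{f}(Y)$ being imaginary, we get $[H,\g{f}]=0$, and so
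\begin{equation}\label{eq:typeR}
\g{f}\subset\g{k}_\Phi\oplus\g{a}_1\oplus\{X\in\g{n}_\Phi:[H,X]=0\}.
\end{equation}

We now use the horospherical decomposition $N_\Phi\times A_\Phi\times M_\Phi\cong M$, $(n,a,x)\mapsto na\cdot x$, where the boundary component $M_\Phi$ is a symmetric space of rank $|\Phi|$. The algebra $\g{k}_\Phi$ acts on $M_\Phi$ through its isotropy algebra, on $N_\Phi$ by conjugation, and trivially on $A_\Phi$. For $\alpha\in\Psi$, let $v_\alpha(n)$ be the component of $\log n$ in the weight space of $\g{a}_\Phi$ with weight $\alpha\vert_{\g{a}_\Phi}$. The map $v_\alpha$ is a homomorphism, and it vanishes on the centralizer of $H$ in $N_\Phi$. By~\eqref{eq:typeR}, the following functions are $F$-invariant:
\begin{itemize}
\item the $|\Phi|$ basic invariants of the isotropy action on $M_\Phi$;
\item the $r-|\Phi|-\dim\g{a}_1$ coordinates of $\log a$ in $\g{a}_\Phi/\g{a}_1$;
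\item the $|\Psi|$ functions $e^{-2\alpha(\log a)}|v_\alpha(n)|^2$, with $\alpha\in\Psi$.
\end{itemize}
There are at least $r$ of them, and their differentials are independent on a dense open set. Since the orbits of maximal dimension form an open set, all orbits have codimension at least $r$.

If $P$ is a hypersurface, then $r=1$ and $\Pi=\{\alpha\}$. By~\eqref{eq:typeR}, $\g{f}$ is contained in $\g{k}$, in $\g{k}_\emptyset\oplus\g{n}$ or in $\g{k}_\emptyset\oplus\g{a}$. The first two cases give geodesic spheres and horospheres. In the third one $F$ preserves the geodesic $A\cdot o$. Moreover $\g{g}_{2\alpha}=0$, since otherwise $e^{-4\alpha(\log a)}|(\log n)_{\g{g}_{2\alpha}}|^2$ would be a second independent invariant. Thus $M=\R\mathsf{H}^n$.
\end{proof}

\subsection{Expanding solitons}\hfill

In this subsection $P$ is a non-flat homogeneous Ricci soliton submanifold with $c<0$, and $o\in P$. By (R1), $P$ is isometric to a simply connected completely solvable group $S_1$. In particular, it is contractible.

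\begin{lemma}\label{lem:F}
There is a connected closed solvable subgroup $F$ of $G$ that acts simply transitively on $P$. Its metric Lie algebra $(\g{f},g)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item There is a nilpotent subalgebra $\g{c}$ with $\g{f}=\g{c}+[\g{f},\g{f}]$ such that $\ad(Y_e)\vert_\g{f}$ is skew-symmetric for all $Y\in\g{c}$.
\item If $P$ is not isometric to a nilmanifold, there is a non-zero $Y\in\g{f}$ such that $-c\,g(Y,Y)$ is the sum of the squares of the real parts of the eigenvalues of $\ad_\g{f}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be an orbit of the connected closed subgroup $F_0$. As $P$ is contractible, the isotropy groups at its points are the maximal compact subgroups of $F_0$. A Levi factor of $F_0$ is linear, so in its Iwasawa decomposition $K'A'N'$ the group $K'$ is compact and fixes a point of $P$. Hence the solvable group $F'$ generated by $A'N'$ and the radical of $F_0$ is transitive on $P$. The elements of $[\g{f}',\g{f}']$ are nilpotent, so $[\g{f}',\g{f}']\cap\g{k}=0$. Let $\g{f}$ be a complement of $\g{f}'\cap\g{k}$ in $\g{f}'$ containing $[\g{f}',\g{f}']$. The corresponding group $F$ is transitive on $P$ with discrete isotropy. It is simply transitive because $P$ is simply connected, and it is closed because $P$ is closed.

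By (R4), we can regard $\g{f}$ as $\{X+\psi(X):X\in\g{s}_1\}\subset\g{e}_1=\g{t}_1\ltimes\g{s}_1$, where $X\mapsto X+\psi(X)$ is an isometry. Both $\g{f}$ and $\g{s}_1$ are ideals of $\g{e}_1$ with abelian quotient, so they contain $[\g{e}_1,\g{e}_1]$. Hence $\psi$ vanishes on $[\g{e}_1,\g{e}_1]$, and $\g{t}_1$ acts on $\g{f}$ by skew-symmetric maps.

Write $\g{f}=\g{f}_0\oplus[\g{t}_1,\g{f}]$, where $\g{f}_0$ is the centralizer of $\g{t}_1$ in $\g{f}$. If $Y=X+\psi(X)\in\g{f}_0$, then $\ad(X)$ has real eigenvalues and commutes with $\ad(\psi(X))$. So the elliptic part of $\ad_\g{f}(Y)$, which is $\ad(Y_e)\vert_\g{f}$, is the skew-symmetric map $\ad(\psi(X))\vert_\g{f}$. Every element of $\g{t}_1$ arises in this way, since $\psi$ vanishes on $[\g{t}_1,\g{f}]$. It follows that $[\g{t}_1,\g{f}]\subset[\g{f},\g{f}]$, and any Cartan subalgebra $\g{c}$ of $\g{f}_0$ satisfies~(i).

If $\g{s}_1$ is not nilpotent, (R3) gives a non-zero $X\in\g{s}_1$ satisfying~\eqref{eq:lauret}. The weights of $\g{e}_1$ on $[\g{e}_1,\g{e}_1]$ are real on $\g{s}_1$ and imaginary on $\g{t}_1$. Hence $Y=X+\psi(X)$ satisfies~(ii).
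\end{proof}

We now attach to $\g{f}$ a subalgebra of $\g{a}\oplus\g{n}$. This is the usual completely solvable modification of $\g{f}$ (cf.~\cite{J:max}), carried out inside $\g{g}$. The weight space decomposition of $\g{g}^\C$ under the nilpotent algebra $\g{c}$ shows that $Y\mapsto Y_e$ is linear on $\g{c}$, and that its image $\g{t}$ is abelian and commutes with $\g{c}$. This map vanishes on $\g{c}\cap[\g{f},\g{f}]$, so it extends to a linear map $\varphi\colon\g{f}\to\g{t}$ vanishing on $[\g{f},\g{f}]$. Put
\[
\g{s}=\{Y-\varphi(Y):Y\in\g{f}\},\qquad\g{e}=\g{t}+\g{f}=\g{t}+\g{s}.
\]
Since $[\g{t},\g{f}]\subset[\g{f},\g{f}]$, the space $\g{e}$ is a solvable subalgebra with $[\g{e},\g{e}]=[\g{f},\g{f}]\subset\g{s}$. In particular, $\g{s}$ is an ideal of $\g{e}$. The closed simply connected solvable group $F$ has no non-trivial compact subgroups, so $\g{f}\cap\g{t}=0$ and $\dim\g{s}=\dim P$.

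The weights of $\g{e}$ on $\g{g}$ are imaginary on $\g{t}$ and real on $\g{s}$. By~\cite{Ms}, a solvable subalgebra with real weights is conjugate to a subalgebra of $\g{a}\oplus\g{n}$. As $G=KAN$, after moving $P$ by an element of $K$ we may assume that $\g{s}\subset\g{a}\oplus\g{n}$. Then $[\g{f},\g{f}]\subset\g{m}=\g{s}\cap\g{n}$. Let $S$ be the subgroup of $AN$ with Lie algebra $\g{s}$.

\begin{proposition}\label{prop:untwist}
If $\g{s}$ satisfies~\eqref{eq:cond}, then $P=S\cdot o$.
\end{proposition}

\begin{proof}
By adding an element of $[\g{f},\g{f}]$, we can choose the vector $Y$ in~\eqref{eq:cond} in $(\id-\varphi)(\g{c})$. Then $\g{t}$ commutes with $Y$ and normalizes $\g{s}$. By Lemma~\ref{lem:ideal}, $\g{t}$ normalizes a subalgebra $\g{n}_\Psi\subset[\g{s},\g{s}]\subset\g{f}\cap\g{s}$ with $\Psi\neq\Pi$. So any $W\in\g{t}$ can be written as $W_1+W_2$, with $W_1\in\g{l}_\Psi$ and $W_2\in\g{n}_\Psi$.

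By Lemma~\ref{lem:F}(i), $\ad(W)$ is skew-symmetric on $\g{n}_\Psi$. With respect to the orthogonal decomposition of $\g{n}_\Psi$ into weight spaces of $\g{a}_\Psi$, the operator $\ad(W_1)$ is block diagonal, and $\ad(W_2)$ has zero diagonal blocks. Hence $\ad(W_1)$ is skew-symmetric on $\g{n}_\Psi$, that is, $W_1+W_1^*$ commutes with $\g{n}_\Psi$. By Lemma~\ref{lem:faithful}, $W_1+W_1^*=0$, which means that $W_1\in\g{k}$.

We have shown that $\g{t}\subset\g{k}+(\g{f}\cap\g{s})$. Therefore the orbits through $o$ of $F$, of $S$, and of the connected group $E$ with Lie algebra $\g{e}$ have the same dimension. The first two are complete open submanifolds of $E\cdot o$, so the three orbits coincide.
\end{proof}

\subsection{Proofs of the main results}\hfill

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Let $P$ be a Ricci soliton of codimension less than $r$. By (R1) and Proposition~\ref{prop:nonneg}, it is non-flat and $c<0$. The subalgebra $\g{s}$ constructed above has codimension less than $r$ in $\g{a}\oplus\g{n}$, so it satisfies~\eqref{eq:cond}. By Proposition~\ref{prop:untwist}, $P$ is congruent to $S$, and $S=S_{\Phi,\g{b}}$ by Theorem~\ref{th:subgroups}. If $P$ is itself a subgroup of $AN$, then Theorem~\ref{th:subgroups} applies to it directly.
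\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constant}]
For subgroups of $AN$ this is Theorem~\ref{th:subgroups}(i), and there is nothing to prove if $c\geq0$. So assume that $c<0$ and that $P$ is not isometric to a nilmanifold. Take $Y$ as in Lemma~\ref{lem:F}(ii), and write $Y-\varphi(Y)=H+X\in\g{s}$. Both on $\g{g}$ and on $[\g{e},\g{e}]$, the real parts of the eigenvalues of $\ad(Y)$ are the eigenvalues of $\ad(H+X)$. By~\eqref{eq:trace},
\[
-c\,g(Y,Y)=\tr\bigl(\ad(H+X)\vert_\g{m}\bigr)^2=\tfrac14g(H,H)-\tr\bigl(\ad(H+X)\vert_{\g{n}/\g{m}}\bigr)^2.
\]
In particular, $H\neq0$. By Schur's inequality, the sum of the squares of the real parts of the eigenvalues of a matrix is at most the squared norm of its symmetric part. For $\ad(Y)$ acting on $\g{g}$ this says that $B(H,H)\leq B(Y_\g{p},Y_\g{p})$, that is, $g(H,H)\leq g(Y,Y)$. Hence $c\geq-1/4$. If equality holds, then $H+X$ acts nilpotently on $\g{n}/\g{m}$, so~\eqref{eq:cond} holds. We conclude by Proposition~\ref{prop:untwist} and Theorem~\ref{th:subgroups}.
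\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
The hypersurfaces in (i) and (ii) are Ricci solitons by~\cite[Theorem~A]{DST}. Those in (iii) have constant curvature or are products of a round sphere and a line, so they are Ricci solitons too. If $r\geq2$, the converse follows from Theorem~\ref{th:rank}. Let $r=1$, and let $P$ be a homogeneous Ricci soliton hypersurface.

Suppose first that $P$ is non-flat and $c<0$, so that it is contractible. If a cohomogeneity one action on $M$ has a singular orbit, then its other orbits are tubes around it~\cite{BB}, and these are not contractible. Hence the action defining $P$ has no singular orbits. By~\cite{BT}, $P$ is congruent to a subgroup of $AN$, and~\cite[Theorem~A]{DST} applies. In $\R\mathsf{H}^n$ these subgroups are totally umbilical.

Otherwise $P$ is as in Proposition~\ref{prop:nonneg}, and it only remains to exclude geodesic spheres when $M\neq\R\mathsf{H}^n$. A compact homogeneous Ricci soliton is Einstein. Normalize the sectional curvature of $M$ to lie in $[-4,-1]$. The sphere of radius $t$ has principal curvatures $\coth t$ and $2\coth2t$, on eigenspaces where the normal Jacobi operator equals $-1$ and $-4$, respectively. By the Gauss equation, the corresponding Ricci eigenvalues differ by $h\tanh t+\cosh^{-2}t$, where $h>0$ is the trace of the shape operator. Thus the sphere is not Einstein.
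\end{proof}

\end{document}
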